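# Multipartite entanglement speeds up conference key distribution at constant noise: a square-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a network with a bottleneck, GHZ states give $N$ parties a common secret key $N-1$ times faster than pairwise key distribution. Under local depolarising noise of fixed strength $f$, this gain disappears as $N$ grows. We study the best key rate achievable without quantum memory, optimised over all source states, local measurements and two-way public discussion. For small $f$ and every $N$, it falls short of one bit per round by $\Theta\big(\min\{Nf\log(1/f),\sqrt{f\log(1/f)}\}\big)$. A single GHZ state is essentially optimal up to a critical number of parties. Beyond that number, small GHZ states on permuted groups attain the optimal order and keep a speed-up linear in $N$ at fixed noise. The square-root law fails if the router has a memory or if the errors are heralded.

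---

A conference key is a secret random string shared by $N$ parties. Epping, Kampermann, Macchiavello and Bruß [1] derived the rate at which their protocol NQKD extracts such a key from noisy Greenberger–Horne–Zeilinger (GHZ) states. They showed that in a network with a bottleneck it is up to $N-1$ times faster than bipartite key distribution (2QKD), provided the noise lies below a threshold that decreases with $N$.

Later work treated finite keys [2], experiments [3], loss and memories [4], other noise channels [5] and advantage distillation [6, 7]. As long as the resource is an $N$-party GHZ state, the decline with $N$ is unavoidable. Depolarising each qubit with probability $f$ leaves that state fully separable with probability $1-(1-f)^N$, so its key rate is at most $(1-f)^N$.

Other resources have been studied. Carrara et al. [8] obtain a key from a GHZ state shared by one randomly chosen subgroup per round. Neumann et al. [9] bound the key rate of pair-entangled networks whose parties measure before communicating. The capacity of noiseless networks of Bell pairs and GHZ states was determined recently [10–12]. To our knowledge, the best rate over *all* source states in a noisy network has not been determined, even in order of magnitude.

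Here we answer this question at low noise for networks without quantum memory. Our main contribution is an upper bound that holds for every source state. The matching protocol combines NQKD with the classical key agreement of Csiszár and Narayan [13].

Section I defines the setting and the protocol. Section II gives the optimal rate and shows how memory and heralding change it. Section III returns to the bottleneck network, and Section IV concludes. The longer proofs are in the appendices.

## I. Conference keys without quantum memory: protocol and security

### A. The setting

A *memoryless protocol* has $n$ rounds. In each round a router emits an arbitrary state of $N$ qubits, one for each party. Every qubit passes through the channel
$$\mathcal D_f(\rho)=(1-f)\rho+f\,\mathbb 1/2,$$
and its receiver measures it at once with an arbitrary finite-outcome POVM. This includes a fresh private choice of basis.

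Before, between and after the rounds, the parties may exchange any number of authenticated public messages. The state and the POVMs of a round may depend on all earlier messages and on a pre-shared secret of $o(n)$ bits. They may not depend on unpublished earlier outcomes. NQKD and the $N$-party BB84 protocol [2] are memoryless, with any classical post-processing.

Eve holds the transcript and purifies the states and channels. A rate $R$ is achievable if the parties obtain keys of $\lceil Rn\rceil$ bits whose trace distance from an ideal conference key vanishes as $n\to\infty$. We write $C_N(f)$ for the supremum of achievable rates. Logarithms are binary, $h$ is the binary entropy, and $H$ denotes both Shannon and von Neumann entropy.

### B. The protocol with permuted groups

Fix $k\ge2$ and put $g=\lceil N/k\rceil$.

1. *Schedule.* Divide the parties into $g$ groups of at most $k$ members. Use each of the $N!$ relabellings of this division in equally many rounds.
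2. *Distribution.* In every round the router sends an independent GHZ state to each group.
3. *Group keys.* For each relabelling, every group runs NQKD on its own data. A group of one party just draws random bits.
4. *Combination.* The parties merge the group keys into one conference key by public discussion.

Each group key has the composable security established in [1], so the router need not be trusted.

### C. The secret key rate

We use the rate formula of [1]. Let $Q_Z$ be the probability that the $Z$ outcomes are not all equal, $Q_X$ the error rate of the $X$-parity test, and $Q_{AB}$ the largest error rate between Alice and one Bob. Then NQKD achieves
$$(1-Q_Z)\Big[1-h\Big(\frac{Q_X-Q_Z/2}{1-Q_Z}\Big)\Big]-h(Q_{AB}).$$
For $k$ locally depolarised qubits we have $1-Q_Z=A_k$ with $A_k=(1-f/2)^k+(f/2)^k$. Also $1-2Q_X=(1-f)^k$ and $Q_{AB}=f-f^2/2$. The rate is therefore
$$r_k=A_k\Big[1-h\Big(\frac12-\frac{(1-f)^k}{2A_k}\Big)\Big]-h\Big(f-\frac{f^2}{2}\Big).\tag{1}$$
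It is non-increasing in $k$, because $A_k$ decreases and $A_{k+1}/A_k\ge A_2/A_1\ge1-f$. Putting $q=f/4$ and expanding for $kf\to0$ gives
$$1-r_k=(1+o(1))\Big[kq\log\frac1{kq}+4q\log\frac1q\Big].\tag{2}$$

**Theorem 1.** *For all $N,k\ge2$ and all $f$, we have $C_N(f)\ge(1-1/k)\,r_k$.*

*Proof.* Assume $r_k>0$. After step 3, every group holds $r_k$ secret bits per round. By Lemma 5 in Appendix A, one bit from each group yields $(N-g)/(N-1)$ bits of conference key. Since $g-1\le(N-1)/k$, this factor is at least $1-1/k$. ∎

## II. Noise and the optimal key rate

### A. The square-root law

Define
$$q=\frac f4,\qquad L=\log\frac1q,\qquad \Delta=\sqrt{2qL},\qquad x=N\Delta .$$

**Theorem 2.** *As $f\to0$, the following bounds hold uniformly in $N\ge2$.*

*(a) If $x\le\sqrt2$, then*
$$1-o(1)\;\le\;\frac{1-C_N(f)}{Nq\log(1/(Nq))}\;\le\;1+\frac8N+o(1).$$

*(b) If $x>\sqrt2$, then*
$$\max\Big\{\frac15,\ \frac12-\frac3{4x}\Big\}-o(1)\;\le\;\frac{1-C_N(f)}{\Delta}\;\le\;1+o(1).$$

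*The upper bound in (a) is attained by NQKD, and that in (b) by groups of size $k=\lceil2/\Delta\rceil$.*

Thus for $1\ll N\le\sqrt2/\Delta$, NQKD has the optimal deficit $1-C_N$, including the leading constant. For $N\gg1/\Delta$ the deficit is determined within a factor of two.

The lower bounds on the deficit follow from one explicit inequality, proved in Appendix B.

**Proposition 3.** *Suppose $f\le\delta\le1/20$ and $C_N(f)>1-\delta$. Put $\theta=\delta+h(2\delta)$ and*
$$\Gamma=\log\frac1\theta-9-(5\theta+23\sqrt\delta)L .$$
*Then for every integer $2\le M\le N$,*
$$\delta\,\max\{M(M-1),\,x^2\}\;\ge\;2(M-1)Nq\,\Gamma.\tag{3}$$

The mechanism is as follows. Each party loses some information by publishing it, at a rate $b$, and some by leaving it out of the key, at a rate $c$. These losses satisfy $b+c\le\delta$. If $b$ is small, the outcomes within a round are highly redundant, and about $bN$ parties can predict most of them. Phase errors give Eve about $Nq\log(1/\delta)$ bits per round on these outcomes. Only the bits left out by those $bN$ parties can hide the key from her. This forces $bc\gtrsim q\log(1/\delta)$.

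*Proof of Theorem 2.* In (a) we have $\log(1/(Nq))\ge(\frac12-o(1))L$, so the upper bound follows from Eq. (2) with $k=N$. For $k=\lceil2/\Delta\rceil$, both $1/k$ and $1-r_k$ equal $(\frac12+o(1))\Delta$. Theorem 1 then gives the upper bound in (b).

For the lower bounds, note that $\Gamma=(1-o(1))\log(1/\delta)$ uniformly for $f\le\delta\le\Delta$. Fix $0<\eta<1/10$. The two values of $\delta$ used below lie in this range once $f$ is small.

In case (a), suppose $1-C_N<\delta=(1-\eta)Nq\log(1/(Nq))$. Equation (3) with $M=2$ gives
$$\delta\ge(1-o(1))Nq\log(1/\delta)=(1-o(1))Nq\log(1/(Nq)),$$
a contradiction for small $f$.

In case (b), let $M$ be the largest integer with $M(M-1)\le x^2$. Then $2\le M\le x+1\le N$. Suppose $1-C_N<\delta=\big(\frac{M-1}{2x}-\eta\big)\Delta$. Using $\log(1/\delta)\ge(\frac12-o(1))L$ and $NqL=x\Delta/2$, Eq. (3) gives
$$\delta\ge(1-o(1))\frac{M-1}{2x}\,\Delta,$$
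again a contradiction. Finally, $x^2<M(M+1)$ implies that $(M-1)/(2x)$ exceeds both $1/(2\sqrt6)>1/5$ and $\frac12-\frac3{4x}$. ∎

### B. Quantum memory and heralded errors

Suppose the router may entangle different rounds. It can then encode each party's share of many GHZ states in a Calderbank–Shor–Steane code. The parties still measure every qubit in the $Z$ basis on arrival and decode classically. By the standard argument [14], this achieves the rate $1-2h(f/2)$ for every $N$.

Theorem 2 therefore establishes a separation. In a large network, a memory in the router alone reduces the deficit from $\Theta(\sqrt{f\log(1/f)})$ to $O(f\log(1/f))$.

It also matters that the parties do not know where the errors occur. Suppose instead that each qubit is lost to Eve with probability $\epsilon$ and that its receiver notices.

**Proposition 4.** *Under heralded loss, in the limit $N\to\infty$ followed by $\epsilon\to0$, a memoryless protocol achieves the rate $1-4\epsilon-o(\epsilon)$. Memoryless protocols that distribute products of GHZ states achieve at most $1-(2-o(1))\sqrt\epsilon$.*

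The proof is in Appendix C. Redundant encoding against loss was proposed for conference keys in [15]. Our construction spreads the redundancy over the parties and uses one qubit for each.

Depolarising noise with announced locations is equivalent to heralded loss. Hence no argument that begins by revealing the error locations to the parties can prove Theorem 2(b).

## III. Key distribution in the bottleneck network

In the network of [1], Alice is linked to a router, the router is linked to each Bob, and every link carries one qubit per round. Alice sends half of a Bell pair. The router extends it by controlled-NOT gates to the GHZ state of her group and prepares the other groups' states itself. Depolarising either half of a Bell pair gives the same state, so this realises our protocol in one network use, with noise $f$ on every link. We take the router's gates to be ideal.

In this network 2QKD has rate at most $1/(N-1)$ [1]. By Theorem 1, our protocol is faster by a factor of at least
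$$(1-1/k)\,r_k\,(N-1).$$
The speed-up is therefore linear in $N$ at fixed noise. For $f=1\%$, Eq. (1) gives $\frac67r_7>0.65$, so more than $0.65$ key bits per round are achievable for every $N$. At the same noise, the NQKD formula $r_N$ is negative for all $N\ge150$.

The bipartite benchmark of [1] can be strengthened, because the router could also send Bell pairs to pairs of Bobs. With $k=2$ this gives a positive rate for every $N$ whenever $f<13.5\%$, by the six-state threshold $Q_{AB}<12.6\%$. However, memoryless protocols based on products of two-qubit states have rate at most
$$\frac{N}{2(N-1)},\tag{4}$$
even without noise (Appendix A).

At $f=2\%$, Eq. (1) gives $\frac45r_5>0.52$, which exceeds Eq. (4) for $N\ge27$. The parties can always add noise locally, so this rate is also achievable at smaller $f$. Multipartite entanglement thus beats every such bipartite protocol for all $f\le2\%$ and all $N\ge27$.

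## IV. Conclusion

We have determined, up to a constant factor and for every number of parties, how much conference key is lost to weak local depolarising noise in a network without quantum memory. The loss grows linearly with $N$ until $N$ is of order $1/\sqrt{f\log(1/f)}$, and then saturates. NQKD is optimal to leading order for large $N$ below this scale. Above it, permuted groups attain the optimal order and preserve the multipartite speed-up.

Two questions remain open. The constant in Theorem 2(b) is located only between $1/2$ and $1$ for large networks. Our proof also does not cover parties who store their qubits, or who adapt their measurements to unpublished outcomes, while the router remains memoryless.

## Appendix A: Combining the group keys

Let $(Y_1,\dots,Y_N,W)$ be a finite i.i.d. source. Party $i$ holds $Y_i$, the variable $W$ is public, and Eve knows nothing else. Csiszár and Narayan [13] show that the key rate $H(Y|W)-\sum_iR_i$ is achievable whenever
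$$\sum_{i\in U}R_i\ge H(Y_U|Y_{U^c},W)$$
for every proper subset $U$ of the parties. We need its symmetric case. For equal GHZ groups, the resulting rate also appears in [10].

**Lemma 5.** *If the source is used equally often under all relabellings of the parties, it yields*
$$\frac{\sum_iH(Y_i|W)-H(Y|W)}{N-1}$$
*key bits per use.*

*Proof.* Treat one use under each relabelling as a single source symbol. Per use, the right-hand side of the constraint becomes $\varphi(|U|)$, where $\varphi(u)$ is the average of $H(Y_U|Y_{U^c},W)$ over sets of size $u$. The function $\varphi$ is convex by submodularity of entropy, and $\varphi(0)=0$. Hence $R_i=\varphi(N-1)/(N-1)$ satisfies every constraint. Substituting $\varphi(N-1)=H(Y|W)-\frac1N\sum_iH(Y_i|W)$ gives the claim. ∎

For the upper bound in Eq. (4), let $X_i$ be the data of party $i$ and $T$ the transcript. Public messages do not increase the total correlation [13]
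$$\sum_iH(X_i|T)-H(X|T)=\sum_{i\ge2}I(X_i;X_{<i}|T).$$
A key of $\kappa$ bits requires it to reach $(N-1)\kappa-o(n)$. By the Holevo bound, measuring an independent state of $k$ qubits adds at most $k-1$ to it. A round of pairs therefore adds at most $N/2$, which proves Eq. (4).

## Appendix B: Proof of Proposition 3

Take protocols whose key length $\kappa$ has a rate strictly above $1-\delta$. Let $K$ be the key of party 1, and let $X_i$ comprise the outcomes and private random bits of party $i$. We add the pre-shared secret to the transcript $T$, which costs $o(n)$ bits of secrecy. Fano's inequality and continuity of entropy give
$$H(K|X_i,T)=o(n),\qquad H(K|T,\mathrm{Eve})\ge\kappa-o(n).$$
Since $N$ and $f$ are fixed, we omit terms of size $o(n)$ from now on.

A *site* $a=(i,j)$ is the qubit of party $i$ in round $j$. Let $T^j$ be the transcript before round $j$. Given $T^j$, this round is independent of all earlier data. We use the concave non-decreasing function $\bar h(y)=h(\min\{y,1/2\})$. Because $h(y)\le y\log(e/y)$ and $q\le1/4$, it satisfies
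$$\bar h(qv)\le q(vL+2)\qquad(v\ge0).\tag{B1}$$

### 1. A preferred axis at each site

In this subsection we condition on a value of $T^j$. Let $X_a$ be the outcome at $a$, let $Y_a$ be the other parties' outcomes in the same round, and put $\delta_a=1-I(X_a;Y_a)\ge0$.

Write the effects of the noise followed by the measurement as $w_\mu(\mathbb 1+\vec m_\mu\cdot\vec\sigma)$, where $\sum_\mu w_\mu=1$, $\sum_\mu w_\mu\vec m_\mu=0$ and $|\vec m_\mu|\le1$. Let $\lambda$ be the largest eigenvalue of $G=\sum_\mu w_\mu\vec m_\mu\vec m_\mu^{\,T}$. Let $\vec r_y$ be the Bloch vector of the emitted qubit given $Y_a=y$. Taking $w$ as a reference distribution and applying Jensen's inequality,
$$I(X_a;Y_a)\le\mathbb E\log(1+\vec m_{X_a}\cdot\vec r_{Y_a})\le\log\big(1+\mathbb E\,\vec r_{Y_a}^{\,T}G\,\vec r_{Y_a}\big)\le\log(1+\lambda).$$
Thus $\lambda\ge2^{1-\delta_a}-1\ge1-2\delta_a$.

Choose the $z$ axis along an eigenvector for $\lambda$, and call its Pauli operator $\sigma_a$. Define the bit $Z_a$ to be $0$ if the outcome has $m_{\mu,z}\ge0$, and $1$ otherwise. Then
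$$\gamma_a:=\sum_\mu w_\mu(1-|m_{\mu,z}|)\le1-\lambda\le2\delta_a .$$

The channel $\mathcal D_f$ equals a phase flip $\sigma_a$ with probability $q$, followed by the Pauli channel with Bloch factors $(\nu,\nu,1-f)$, where $\nu=(1-f)/(1-f/2)$. The second map is completely positive because $2\nu\le2-f$. We absorb it into the measurement.

Once Eve knows $T$, she can extract from her environment the qubit $E_a$ that purifies the phase flip:
$$|\psi\rangle\mapsto\sqrt{1-q}\,|0\rangle_{E_a}|\psi\rangle+\sqrt q\,|1\rangle_{E_a}\sigma_a|\psi\rangle .$$
The key is therefore secret from $(T,E)$, where $E$ collects all the $E_a$.

Let $\Pi_0,\Pi_1$ be the effects of $Z_a$ on the qubit after the phase flip. Phase flips do not change diagonal matrix elements, so
$$\langle1|\Pi_0|1\rangle+\langle0|\Pi_1|0\rangle=\gamma_a.\tag{B2}$$

Let $F_a$ consist of $Y_a$ and the environment qubits of round $j$. The Holevo bound gives $I(X_a;F_a)\le1$. We also have
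$$I(X_a;F_a|Z_a)\le\bar h(\gamma_a).\tag{B3}$$
To see this, measure $Z_a$ first, with Kraus operators $\sqrt{\Pi_z}$ and outcome probabilities $p_z$. If $\mu_z$ is the smaller eigenvalue of $\Pi_z$, the remaining qubit has weight at most $\mu_z/p_z$ on the corresponding eigenvector. Its entropy is then at most $\bar h(\mu_z/p_z)$. Equation (B2) gives $\mu_0+\mu_1\le\gamma_a$, so the Holevo bound and concavity yield Eq. (B3). In particular,
$$I(Z_a;Y_a)\ge1-\delta_a-\bar h(\gamma_a).\tag{B4}$$

### 2. The information budget

We follow mutual informations through the discussion, as in [16]. Let $F_i=(X_{-i},E)$, where $X_{-i}$ is the data of the other parties. During the protocol, all symbols refer to the data produced so far.

Consider $I(X_i;F_i|T)$. Round $j$ adds $I(X_a;F_a|T^j)\le1$ to it. A message $\tau$ from party $i$ lowers it by exactly $I(\tau;F_i|T)$. A message from another party cannot raise it. In the same way, $I(X_i;X_{-i}|T)$ and $I(X_i;F_i|Z_i,T)$ grow only through their single-round terms. Here $Z_i$ is the string of bits $Z_a$ of party $i$.

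At the end $I(X_i;X_{-i}|T)\ge\kappa$. So $\delta_a$ is at most $\delta$ when averaged over $T^j$ and over the sites of any one party. By Eqs. (B3) and (B4) and concavity, the same averages satisfy
$$\gamma_a\le2\delta,\quad I(X_a;F_a|Z_a)\le h(2\delta),\quad H(Z_a|F_a)\le\theta,\quad H(Z_a)\ge1-\theta.\tag{B5}$$

Let $nb_i$ be the sum of $I(\tau;F_i|T)$ over the messages of party $i$, and let $nc_i=I(X_i;F_i|T,K)$ at the end. Given $T$, the key can be recovered from either $X_i$ or $F_i$. The final value of $I(X_i;F_i|T)$ is therefore $\kappa+nc_i$, and $nb_i+\kappa+nc_i\le n$. Writing $b$ and $c$ for the averages of $b_i$ and $c_i$ over the parties,
$$b+c\le\delta,\qquad\kappa\le n.\tag{B6}$$
We draw three consequences.

*Eve cannot predict most bits.* We have
$$\kappa\le I(X_i;X_{-i}|T,E)\le H(Z_i|T,E)+I(X_i;F_i|Z_i,T)\le H(Z_i|T,E)+nh(2\delta).$$
By subadditivity, $\beta_a:=1-H(Z_a|T,E)$ is at most $\theta$ on average over the sites.

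*A small set of parties is weakly correlated with Eve.* For any set $S$ of parties, secrecy and the chain rule give
$$I(Z_S;E|T)\le I(K;E|T)+I(X_S;E|T,K)\le n\sum_{i\in S}c_i.\tag{B7}$$

*A small set of parties predicts most bits.* Let $Z_{S,j}$ be the bits of $S$ in round $j$. Let $u_m$ be the average of $H(Z_a|Z_{S,j},T^j)$ over all sites $a=(i,j)$ and all sets $S$ of size $m$. We claim that
$$\sum_{m=1}^{M-1}u_m\le bN+5\theta(M-1).\tag{B8}$$

To prove this, fix a set $U$ of size $M$. Following $H(Z_U|T)$ through the protocol gives
$$\sum_jH(Z_{U,j}|T^j)=H(Z_U|T)+\sum_\tau I(Z_U;\tau|T),$$
where each term of the last sum is evaluated just before $\tau$ is sent. For a message from $i\notin U$, that term is at most $I(\tau;F_i|T)$. For $i\in U$, it is at most $I(\tau;F_i|T)+I(\tau;Z_i|F_i,T)$. At the end,
$$H(Z_U|T)\le\kappa+\sum_{i\in U}\big[nc_i+H(Z_i|F_i,T)\big].$$
Following $H(Z_i|F_i,T)$ in the same way shows that its final value, plus all the terms $I(\tau;Z_i|F_i,T)$, equals $\sum_jH(Z_a|F_a,T^j)$. By Eq. (B5), this is at most $\theta n$.

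Let $H_m$ be the average of $\frac1n\sum_jH(Z_{U,j}|T^j)$ over sets $U$ of size $m$. Since $c\le\theta$, we have shown $H_M\le bN+1+2M\theta$. Moreover $H_1\ge1-\theta$ and $u_m\le H_{m+1}-H_m$. Equation (B8) follows because $2M+1\le5(M-1)$.

### 3. The entropy of one environment qubit

The next lemma uses the complementarity between predicting a bit and detecting its phase error [17]. From here on, $\gamma_a$ denotes its average over $T^j$.

**Lemma 6.** *Let $F$ consist of $T$ and any environment qubits other than $E_a$, and let $S$ be any set of parties. Then*
$$H(E_a|F)\ge-2q\log\big(\sqrt{2\beta_a}+2\sqrt{\gamma_a}+2q+\sqrt q\big)-\bar h(4q\gamma_a),\tag{B9}$$
$$H(E_a|Z_S,T)\le\bar h\big(q\,[H(Z_a|Z_{S,j},T^j)+2q+10\sqrt{\gamma_a}\,]\big).\tag{B10}$$

*Proof.* Run the protocol coherently, keeping copies of all classical data. The final state is
$$\sqrt{1-q}\,|0\rangle_{E_a}|\phi_0\rangle+\sqrt q\,|1\rangle_{E_a}|\phi_1\rangle,\qquad|\phi_e\rangle=V\sigma_a^e|\Phi\rangle .$$
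Here $|\Phi\rangle$ is the state just before the phase flip at $a$, the operator $\sigma_a$ is controlled by $T^j$, and the isometry $V$ performs all later steps. The vectors $|\phi_e\rangle$ live on $F$ and a system $B$ holding everything else, including the copies.

Let $\hat s=(-1)^{Z_a}$ act on $B$, so that $V^\dagger\hat sV=\Pi_0-\Pi_1$. The operator $\frac12\{\sigma_a,\Pi_0-\Pi_1\}$ is diagonal, with entries $1-2\langle0|\Pi_1|0\rangle$ and $1-2\langle1|\Pi_0|1\rangle$. Equation (B2) gives $\mathrm{Re}\langle\phi_1|\hat s|\phi_0\rangle\ge1-2\gamma_a$, that is,
$$\big\||\phi_1\rangle-\hat s|\phi_0\rangle\big\|\le2\sqrt{\gamma_a}.\tag{B11}$$

*Lower bound.* Let $\chi_B$ and $\chi_F$ be the Holevo quantities of the ensemble $\{(1-q,\phi_0),(q,\phi_1)\}$ on $B$ and on $F$. Purity of the global state and of each $\phi_e$ gives
$$H(E_a|F)=H(B)-H(F)=\chi_B-\chi_F .$$

The vectors $|\phi_0\rangle$ and $\hat s|\phi_0\rangle$ have the same marginal on $F$. Hence $\chi_F$ is at most the entropy of the mixture of $\hat s|\phi_0\rangle$ and $|\phi_1\rangle$ with weights $1-q$ and $q$. By Eq. (B11), this mixture has weight at most $4q\gamma_a$ orthogonal to $\hat s|\phi_0\rangle$. So $\chi_F\le\bar h(4q\gamma_a)$.

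Let $\omega_e$ be the marginal of $\phi_e$ on $B$, and put $\bar\omega=(1-q)\omega_0+q\omega_1$. Write $\mathcal F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. Using $D\ge-2\log\mathcal F$ [18] and $\operatorname{tr}\sqrt{P+Q}\le\operatorname{tr}\sqrt P+\operatorname{tr}\sqrt Q$ for $P,Q\ge0$,
$$\chi_B\ge qD(\omega_1\|\bar\omega)\ge-2q\log\big(\mathcal F(\omega_0,\omega_1)+\sqrt q\big).$$
By Uhlmann's theorem and Eq. (B11),
$$\mathcal F(\omega_0,\omega_1)=\big\|\operatorname{tr}_B|\phi_1\rangle\langle\phi_0|\big\|_1\le\big\|\operatorname{tr}_B\hat s|\phi_0\rangle\langle\phi_0|\big\|_1+2\sqrt{\gamma_a}.$$
Replacing $\phi_0$ by the actual state $(1-q)\phi_0+q\phi_1$ changes the last norm by at most $2q$. That norm then becomes $\|p_0\rho_0-p_1\rho_1\|_1$, where $\rho_z$ is the state of $F$ given $Z_a=z$. By Pinsker's inequality it is at most $\sqrt{2(1-H(Z_a|F))}\le\sqrt{2\beta_a}$. This proves Eq. (B9).

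*Upper bound.* Let $t=\mathbb E[(-1)^{Z_a}|Z_{S,j},T^j]$, and let $\hat t$ be the corresponding operator on $B$. Given $(Z_{S,j},T^j)$, measure $E_a$ in a basis containing the normalised vector proportional to $\sqrt{1-q}\,|1\rangle-t\sqrt q\,|0\rangle$. The total probability $P$ of this outcome satisfies
$$P\le q\big\||\phi_1\rangle-\hat t|\phi_0\rangle\big\|^2 .$$
Put $u=H(Z_a|Z_{S,j},T^j)$. Since $4p(1-p)\le h(p)$,
$$(1-q)\big\|(\hat s-\hat t)|\phi_0\rangle\big\|^2\le\mathbb E(1-t^2)\le u .$$
Together with Eq. (B11), this gives
$$P\le q\big(\sqrt{u/(1-q)}+2\sqrt{\gamma_a}\big)^2\le q(u+2q+10\sqrt{\gamma_a}).$$
A projective measurement does not decrease entropy, so concavity gives $H(E_a|Z_S,T)\le\bar h(P)$. ∎

### 4. Combining the estimates

Apply the chain rule to $H(E|T)$ and bound each term by Eq. (B9). We average over sites with Jensen's inequality, using that $\beta_a$ and $\gamma_a$ average at most $\theta$ and $2\delta$. Since $4q\le\delta\le\theta<1$,
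$$\big(\sqrt{2\theta}+2\sqrt{2\delta}+2q+\sqrt q\big)^2\le32\theta .$$
With Eq. (B1) we obtain
$$H(E|T)\ge Nnq\Big[\log\frac1{32\theta}-8\delta L-2\Big].$$
Likewise, subadditivity and Eqs. (B10) and (B1) give, on average over sets $S$ of size $m$,
$$H(E|Z_S,T)\le Nnq\big[(u_m+15\sqrt\delta)L+2\big].$$
The difference of these two entropies is $I(Z_S;E|T)$. By Eq. (B7), its average is at most $cmn$. Therefore
$$cm\ge Nq\Big[\log\frac1\theta-9-(u_m+23\sqrt\delta)L\Big].$$
Sum over $m=1,\dots,M-1$ and insert Eq. (B8). Since $x^2=2N^2qL$, the result is
$$c\,M(M-1)+b\,x^2\ge2(M-1)Nq\,\Gamma .$$
With $b+c\le\delta$, this proves Eq. (3). ∎

## Appendix C: Key distribution under heralded loss

We prove Proposition 4. Put
$$t=\lceil\epsilon^{-3/2}\rceil,\qquad\ell=\epsilon^{-1/3},\qquad d=\lceil3\epsilon t+2\ell\rceil .$$
Divide the parties into blocks of $t$ triples, leaving fewer than $3t$ parties idle. For each block and round, draw independent uniform public vectors $v_1,\dots,v_t\in\mathbb F_2^d$. The router sends the state proportional to
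$$\sum_{s\in\mathbb F_2^d}\ \bigotimes_{l=1}^t|v_l\cdot s\rangle^{\otimes3}.$$
All parties measure $Z$ and announce their losses.

Call a triple *hit* if it has lost a qubit. Discard a block if some triple has lost all three qubits, or if more than $d-\ell$ triples are hit. The first event has probability at most $t\epsilon^3$. The second has probability $\exp(-\Omega(\epsilon^{-1/6}))$ by Bernstein's inequality. A block is thus discarded with probability $o(\epsilon)$.

In every retained block, one survivor of each hit triple announces its bit. Eve's qubits from that block are then in publicly known basis states. Let $W$ be all public data. Let $Y_i$ be the outcome of party $i$ if it belongs to an unhit triple of a retained block, and a constant otherwise. Given $W$, Eve is independent of $Y$.

The bit of an unhit triple is uniform given $W$ unless its vector lies in the span of the hit vectors. This has probability at most $2^{-\ell}$. The joint entropy of a block is at most $d$. Each block therefore contributes at least
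$$3t\big(1-3\epsilon-o(\epsilon)\big)-d=3t\big(1-4\epsilon-o(\epsilon)\big)$$
to $\sum_iH(Y_i|W)-H(Y|W)$. Lemma 5 gives the claimed rate as $N\to\infty$.

For products of GHZ states, let Eve measure every lost qubit in the $Z$ basis of its GHZ state. Add the losses and her results to the transcript, which leaves the key secret. A group that has lost a qubit is then in a product state. A group of size $k$ therefore adds at most $(k-1)(1-\epsilon)^k$ to the total correlation of Appendix A. The rate is at most
$$\frac N{N-1}\max_k\Big(1-\frac1k\Big)(1-\epsilon)^k,$$
and the maximum equals $1-(2+o(1))\sqrt\epsilon$. ∎
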